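\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\con}[1]{\overset{#1}{\frown}}

\title{The limit laws of the Wigner chaos\\ and of polynomials in free variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

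\begin{abstract}
All the limits in law of Wigner integrals of bounded order are determined. They belong to the Wigner chaos of the same order, and the convergence always holds in the multivariate free Wasserstein distance. For polynomials of degree $n$ in an arbitrary infinitesimal array of free variables, the limits of $L^2$-bounded sequences are exactly the elements of a free L\'evy chaos of order $n$. Both results follow from a structure theorem for graded tracial algebras.
\end{abstract}

\section{Introduction}
\subsection{Limit laws in bounded degree}
Set $H=L^2(\mathbb{R}_+)$. The Wigner-It\^o integral $I_m$ maps $H^{\otimes m}$ onto the homogeneous Wigner chaos $\cH_m$, and $\cP_n=\cH_0\oplus\cdots\oplus\cH_n$ is the Wigner chaos of order $n$. We give the weight $w\geq 1$ to the subspace $H_w=L^2([w-1,w])$ of $H$, and we define the \emph{weighted chaos}
$$\cW_n:=\bigoplus_{m\geq 1}\ \bigoplus_{w_1+\cdots+w_m=n}I_m(H_{w_1}\otimes\cdots\otimes H_{w_m})\ \subset\ \cP_n.$$
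Our first result describes every limit which can be reached from the Wigner chaos. Here $W_2$ is the free Wasserstein distance of Biane and Voiculescu~\cite{BV}.

\begin{theorem}[see Theorem~\ref{thWigner}]\label{introWigner}
Let $n,d\geq1$, and let $(F_k)$ be a sequence of $d$-tuples of self-adjoint elements of $\cP_n$ which converges in law. There exists a $d$-tuple $G$ of self-adjoint elements of $\cP_n$ such that
$$W_2(F_k,G)\to0.$$
The limits of tuples from $\cH_n$ are exactly the laws of tuples from $\cW_n$.
\end{theorem}

Limit theorems in the Wigner chaos have mostly been obtained one target at a time. Kemp, Nourdin, Peccati and Speicher~\cite{KNPS} proved the fourth moment theorem for the semicircular law. It was extended to tuples in~\cite{NPS}, and C\'ebron~\cite{C} quantified it in the distance $W_2$ (see Diez~\cite{Diez} for tuples). The free Poisson law was treated in~\cite{NP}, and the tetilla law in~\cite{DN1}. To our knowledge, the set of all limits was known only up to order two, where the description by $\cW_2$ is due to Nourdin and Poly~\cite{NPoly} for $d=1$.

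In the commutative setting, Herry, Malicet and Poly~\cite{HMP} proved that the laws of Gaussian polynomials of bounded degree form a closed set; see also De and Servedio~\cite{DS} and Assaad~\cite{As}. The free limits cannot be read from the classical ones. For free standard semicircular variables $S_i$, the sum
\begin{equation}\label{example}
k^{-1/2}(S_1S_0S_1+\cdots+S_kS_0S_k)
\end{equation}
tends to a semicircular variable free from $S_0$, whereas the Wiener integral with the same kernel tends to a product of two Gaussian variables. The convergence in $W_2$ is also a specifically free issue. For $d\geq2$, Gangbo, Jekel, Nam and Shlyakhtenko~\cite{GJNS} showed that it is strictly stronger than convergence in law, even for uniformly bounded tuples.

Our second result makes no semicircular assumption. Let $(A_i)_{i\geq1}$ be free von Neumann subalgebras of a tracial $W^*$-probability space. A square-integrable variable $F$ has \emph{degree at most $n$} if it lies in the closed span of the products of $n$ elements of $\bigcup_iA_i$. This covers the polynomials of degree $n$ in free variables. The \emph{influence} of $A_i$ on $F$ is
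$$\Inf_i(F):=\|F-\tau(F\,|\,A_j,\ j\neq i)\|_2^2.$$

\begin{theorem}[see Theorem~\ref{thLevy}]\label{introLevy}
Let $n,d\geq1$. Consider all the $L^2$-bounded sequences $(F_k)$ of self-adjoint $d$-tuples, where $F_k$ has degree at most $n$ in a free family $(A_{k,i})_{i\geq 1}$ and $\sup_i\Inf_i(F_k)\to0$. Their limits in law are exactly the laws of the self-adjoint $d$-tuples in a free L\'evy chaos of order $n$.
\end{theorem}

A free L\'evy chaos consists of sums of multiple integrals with respect to a semicircular field and a free Poisson field (see Section~\ref{secLevy}). For $n=d=1$, we recover the finite variance case of the free Khintchine theorem of Bercovici and Pata~\cite{BP}. In higher degree, the closest earlier result that we know is the invariance principle of Deya and Nourdin~\cite{DN2}, which compares homogeneous sums with Wigner integrals under uniform moment bounds.

Without the condition on the influences, every square-integrable law would occur already for $n=1$. The condition can however be removed for polynomials in free copies of one bounded variable. This is done in Theorem~\ref{thiid}, which is the free counterpart of the result of~\cite{HMP} on independent identically distributed entries. All these theorems are proved by compactness, and they give no rate of convergence.

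\subsection{Notation}
Let $(M,\tau)$ be a tracial $W^*$-probability space. We write $\|\cdot\|_p$ for the norm of $L^p(M)$, $\|\cdot\|$ for the operator norm, and $\langle x,y\rangle=\tau(x^*y)$. For a tuple, $\|F\|_2^2$ is the sum of the squared norms of the coordinates, and $\dist$ refers to this norm.

The \emph{law} of a tuple $F=(F^1,\ldots,F^d)$ of self-adjoint operators affiliated with $M$ is the family of numbers
$$\tau(\varphi_1(F^{j_1})\cdots\varphi_m(F^{j_m})),\qquad \varphi_1,\ldots,\varphi_m\in C_0(\mathbb{R}).$$
A sequence \emph{converges in law} if these numbers converge to those of some tuple. This convergence is metrizable. It is the weak convergence if $d=1$, and the convergence of mixed moments if the tuples are uniformly bounded.

For square-integrable tuples, $W_2(F,G)$ is the infimum of $\|F'-G'\|_2$ over all $F',G'$ which live in a common tracial $W^*$-probability space and have the laws of $F,G$. The triangle inequality follows from the amalgamated free product construction, as in~\cite{BV}. For self-adjoint $A,B\in L^2(M)$, the resolvent identity gives
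\begin{equation}\label{resolvent}
\|(A-z)^{-1}-(B-z)^{-1}\|_p\leq|\mathrm{Im}\,z|^{-2}\|A-B\|_p\qquad(p=1,2).
\end{equation}
In particular, convergence in $W_2$ implies convergence in law.

We fix a free ultrafilter $\omega$ on $\mathbb{N}$. The \emph{ultraproduct} $\prod_\omega M_k$ is the algebra of norm-bounded sequences $(x_k)_k$, modulo those with $\lim_\omega\|x_k\|_2=0$. It is a tracial $W^*$-probability space for the trace $\lim_\omega\tau(x_k)$.

\subsection{Organisation of the paper}
Section~\ref{secWick} isolates an algebraic identity satisfied by multiple integrals. Theorem~\ref{thStructure} states that a graded tracial algebra which satisfies it is a free L\'evy algebra. The rest of the paper rests on the fact that this identity passes to ultraproducts.

Section~\ref{secWigner} deals with the Wigner chaos. Proposition~\ref{propW} gives the required Wasserstein estimate by means of a free Stein kernel, and the limits are described in Theorem~\ref{thWigner}. Section~\ref{secPoly} deals with polynomials in other free variables.

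\section{Wick gradings and the free L\'evy chaos}\label{secWick}
\subsection{The free L\'evy chaos}\label{secLevy}
We call \emph{L\'evy space} a Hilbert space of the form $K=K_g\oplus L^2(N,\Tr)$, with its natural involution. Here $K_g$ is the complexification of a real Hilbert space, and $N$ is a von Neumann algebra with a normal faithful semifinite trace $\Tr$. Either summand may be zero. An element $x=(h,a)$ of $K$ is \emph{bounded} if $a\in N$, and we then set $x\circ(h',a')=(0,aa')$.

On the full Fock space $\cF(K)=\bigoplus_{m\geq0}K^{\otimes m}$, with vacuum $\Omega$, a bounded element $x$ defines the bounded operator $X(x)$ given by $X(x)\Omega=x$ and
\begin{equation}\label{field}
X(x)(y\otimes w)=x\otimes y\otimes w+\langle x^*,y\rangle w+(x\circ y)\otimes w
\end{equation}
for $y\in K$ and $w\in\cF(K)$. Let $\Gamma(K)$ be the von Neumann algebra generated by these operators. This model of free white noise is due to Glockner, Sch\"urmann and Speicher~\cite{GSS}. The case of a noncommutative $N$ is studied by Yang~\cite{Y}.

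\begin{prop}[\cite{GSS}, and Lecture 13 of \cite{NS}]
In the vacuum state, the $X(x)$ are centred, and their free cumulants of order $m\geq2$ are
$$\kappa_m(X(x_1),\ldots,X(x_m))=\langle x_1^*,x_2\circ\cdots\circ x_m\rangle.$$
\end{prop}

These cumulants are cyclically invariant, so the vacuum state is a trace. It is faithful because $\Omega$ is cyclic. Hence $L^2(\Gamma(K))=\cF(K)$, and we call $\bigoplus_{m\leq n}K^{\otimes m}$ the \emph{free L\'evy chaos of order $n$}. If $N=0$, then $X$ is a semicircular field, and a tensor $f\in K^{\otimes m}$ is identified with its Wigner-It\^o integral $I_m(f)$.

Consider an isometry of L\'evy spaces which respects the involution, the bounded elements and the product. By~\eqref{field}, it induces a trace-preserving embedding of the algebras $\Gamma$, which acts on the Fock spaces by its tensor powers.

\subsection{Wick gradings}
Let $(\cN,\tau)$ be a tracial $W^*$-probability space. Consider an orthogonal decomposition $L^2(\cN)=\bigoplus_{n\geq0}E_n$ into closed self-adjoint subspaces, with $E_0=\mathbb{C}1$. Let $\pi_n$ be the projection onto $E_n$, with $\pi_n=0$ for $n<0$, and set $\cA_n=E_n\cap\cN$. We define
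$$x\odot y:=\pi_{p+q}(xy)\qquad(x\in\cA_p,\ y\in\cA_q),$$
and we extend $\odot$ bilinearly. The decomposition is a \emph{Wick grading} if the following two conditions hold.
\begin{itemize}
\item[(W1)] Each $\cA_n$ is dense in $E_n$, and $\cA_p\cA_q\subset\cA_0+\cdots+\cA_{p+q}$.
\item[(W2)] For $p,q,r\geq1$, $x\in\cA_p$, $y\in\cA_q$ and $w\in\cA_r$, we have
$$x(y\odot w)=(xy-x')\odot w+x'w,\qquad\text{where }x'=\pi_{p-q}(xy).$$
\end{itemize}
In terms of contractions, (W2) says that $x$ can only reach $w$ after it has absorbed the whole of $y$.

For $n\geq1$, an element of $E_n$ is \emph{irreducible} if it is orthogonal to $\cA_p\odot\cA_{n-p}$ for all $0<p<n$. Let $K_n$ be the space of these elements, and set $K=\bigoplus_{n\geq1}K_n$.

\begin{theorem}\label{thStructure}
For every Wick grading, $K$ is a L\'evy space, and there is a trace-preserving isomorphism $\cN\simeq\Gamma(K)$ under which $\odot$ becomes $\otimes$ and
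\begin{equation}\label{decomposition}
E_n=\bigoplus_{m\geq1}\ \bigoplus_{w_1+\cdots+w_m=n}K_{w_1}\otimes\cdots\otimes K_{w_m}\qquad(n\geq1).
\end{equation}
In particular, $E_0\oplus\cdots\oplus E_n$ is contained in the free L\'evy chaos of order $n$. If $xy=x\odot y+\tau(xy)$ for all irreducible $x,y\in\cN$, then $K=K_g$.
\end{theorem}

The first step below is a Hilbert space form of the argument by which the weak algorithm of Cohn~\cite{Cohn} yields free generators of a graded algebra.

\begin{proof}
By (W1), $\odot$ is associative. Moreover $(x\odot y)^*=y^*\odot x^*$, so each $K_n$ is self-adjoint.

\emph{Step 1: the Fock space.} Let $1\leq p\leq q$ and $r\geq1$. Take $u\in\cA_p$, $y\in\cA_q$, $w\in\cA_r$ and $v\in\cA_{q+r-p}$. As $\pi_{p-q}(u^*y)$ is a scalar, (W2) reads $u^*(y\odot w)=(u^*y)\odot w$. Therefore
\begin{equation}\label{slice}
\langle u\odot v,y\odot w\rangle=\langle v,u^*(y\odot w)\rangle=\langle v,\pi_{q-p}(u^*y)\odot w\rangle.
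\end{equation}
For $p=q$, this equals $\langle u,y\rangle\langle v,w\rangle$. Thus $\odot$ extends to an associative family of isometries $E_q\otimes E_r\to E_{q+r}$, and \eqref{slice} extends by continuity to $y\in E_q$.

Suppose now that $p<q$ and $y\in K_q$. For $z\in\cA_{q-p}$, we have $\langle z,u^*y\rangle=\langle u\odot z,y\rangle=0$, so the right-hand side of~\eqref{slice} vanishes. Hence $K_q\odot E_{n-q}$ is orthogonal to $E_p\odot E_{n-p}$ for $0<p<q<n$. The same holds for $q=n$ by definition. The spaces $K_q\odot E_{n-q}$, $1\leq q\leq n$, are thus mutually orthogonal, and they span $E_n$ by induction on $n$. Iterating gives~\eqref{decomposition}, and identifies $L^2(\cN)$ with $\cF(K)$.

\emph{Step 2: the action of an irreducible element.} Let $x\in K_p\cap\cN$ and $y\in\cA_q$, with $q\geq1$. If $q<p$, then $\langle z,xy\rangle=\langle z\odot y^*,x\rangle=0$ for all $z\in\cA_{p-q}$. So $\pi_{p-q}(xy)$ is a scalar in every case. By (W2) and continuity,
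\begin{equation}\label{local}
x(y\odot w)=(xy)\odot w\qquad(y\in E_q,\ q\geq1,\ w\in E_r,\ r\geq0).
\end{equation}
Take $y\in K_q$, $u\in K_s$ and $v\in E_t$ with $t\geq1$. Using~\eqref{local} for $x^*$, and then the irreducibility of $y$, we get
$$\langle u\odot v,xy\rangle=\langle(x^*u)\odot v,y\rangle=\langle\tau(x^*u)v,y\rangle=\langle u\odot v,x\odot y\rangle.$$
This determines the component of $xy$ in $\bigoplus_{m\geq2}K^{\otimes m}$. Denoting by $x\circ y$ its component in $K$, we obtain
\begin{equation}\label{product}
xy=x\odot y+\tau(xy)+x\circ y.
\end{equation}
By \eqref{local} and~\eqref{product}, left multiplication by $x$ is given on $\cF(K)$ by formula~\eqref{field}.

\emph{Step 3: the irreducible elements generate $\cN$.} Let $\fK$ be the linear span of the spaces $K_n\cap\cN$, and let $K'=\bigoplus_nK'_n$ be its closure. By (W1) and~\eqref{product}, $\fK$ is stable under $\circ$. Step 2 shows that the von Neumann algebra $\cN'$ generated by $\fK$ satisfies $L^2(\cN')=\cF(K')$. This subspace is graded, so the conditional expectation onto $\cN'$ preserves each $E_n$.

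Assume that $K'_j=K_j$ for all $j<n$, and take $x\in\cA_n$. The element $x-\tau(x|\cN')$ belongs to $\cA_n$. It is orthogonal to $\cF(K')$, which contains $E_p\odot E_{n-p}$ for $0<p<n$. It is therefore irreducible, so it belongs to $\fK\subset\cN'$, and it must be zero. Thus $E_n\subset\cF(K')$ and $K'_n=K_n$. By induction, $K'=K$ and $\cN'=\cN$.

\emph{Step 4: the L\'evy space.} For $x\in\fK$, the map $T_x:y\mapsto x\circ y$ is the compression of $x$ to $K$. It is bounded, with adjoint $T_{x^*}$. On $\fK$ we also have $(x\circ y)^*=y^*\circ x^*$ and $\langle x,y\rangle=\langle y^*,x^*\rangle$.

By Step 2, the component of $xyz$ in $K$ is $\tau(xy)z+\tau(yz)x+x\circ(y\circ z)$. Applying this to $z^*y^*x^*$ and taking adjoints gives the same expression with $(x\circ y)\circ z$. Hence $\circ$ is associative.

Let $e$ be the projection onto the closed span of $\fK\circ\fK$. It commutes with the involution, and $K_g:=(1-e)K$ is the common kernel of the $T_x$. So $x\circ y$ depends on $y$ only through $ey$ and, by taking adjoints, on $x$ only through $ex$. With the product $(ex)(ey)=x\circ y$, the space $e\fK$ is then a Hilbert algebra, dense in $eK$. The completion of a Hilbert algebra is of the form $L^2(N,\Tr)$, the algebra itself being a $*$-subalgebra of $N\cap L^2(N,\Tr)$ \cite[Part I, Chapters 5 and 6]{Dix}. Thus $K$ is a L\'evy space, and $K=K_g$ if $\circ$ vanishes.

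Each $x\in\fK$ acts as $X(x)$. So $\cN$ is identified with a von Neumann subalgebra of $\Gamma(K)$ which has the same $L^2$-space, and the two algebras are equal.
\end{proof}

\section{Limit theorems in the Wigner chaos}\label{secWigner}
\subsection{Wigner-It\^o integrals}
For $f\in H^{\otimes p}$ and $g\in H^{\otimes q}$, the contraction $f\con{j}g$ pairs the last $j$ variables of $f$, in reverse order, with the first $j$ variables of $g$.

\begin{prop}[Proposition 5.3.3 and Theorem 5.3.4 of \cite{BS}]\label{propBS}
We have
$$I_p(f)I_q(g)=\sum_{j=0}^{p\wedge q}I_{p+q-2j}(f\con{j}g)\qquad\text{and}\qquad\|I_p(f)\|\leq(p+1)\|f\|.$$
\end{prop}

Given kernels $f_1,\ldots,f_m$ of orders $w_1,\ldots,w_m\geq1$, a pairing $\pi$ of their variables is \emph{admissible} if it never pairs two variables of the same kernel. We write $\int_\pi f_1\otimes\cdots\otimes f_m$ for the number obtained by identifying the paired variables and integrating.

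\begin{prop}[Proposition 1.38 and Lemma 2.1 of \cite{KNPS}]\label{propKNPS}
The moment $\tau(I_{w_1}(f_1)\cdots I_{w_m}(f_m))$ is the sum of $\int_\pi f_1\otimes\cdots\otimes f_m$ over the non-crossing admissible pairings. For every admissible pairing, crossing or not,
$$\Big|\int_\pi f_1\otimes\cdots\otimes f_m\Big|\leq\|f_1\|\cdots\|f_m\|.$$
\end{prop}

The \emph{graph} of $\pi$ is the simple graph on $\{1,\ldots,m\}$ in which $u$ and $v$ are adjacent when $\pi$ pairs a variable of $f_u$ with a variable of $f_v$. If $\pi$ is non-crossing, the connected components form a non-crossing partition, along which the integral factorizes. By the moment-cumulant formula, the free cumulant $\kappa_m(I_{w_1}(f_1),\ldots,I_{w_m}(f_m))$ is therefore the sum over the non-crossing admissible pairings with a connected graph.

For $f\in H^{\otimes w}$ and $0<p<w$, the \emph{$p$-th flattening} of $f$ is the integral operator obtained by separating its first $p$ variables from the others. Let $\rho(f)$ be the largest operator norm of these flattenings, that is
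$$\rho(f)=\max_{0<p<w}\sup\big\{|\langle u\otimes v,f\rangle|:\ u\in H^{\otimes p},\ v\in H^{\otimes(w-p)},\ \|u\|=\|v\|=1\big\},$$
with $\rho(f)=0$ if $w=1$.

\subsection{A Wasserstein estimate}
A \emph{free Stein kernel}~\cite{FN} of a self-adjoint tuple $Y=(Y_1,\ldots,Y_r)$ of $M$ is a matrix $(A_{ij})$ with entries in $L^2(M)\otimes L^2(M)$ such that
$$\tau(Y_iP(Y))=\sum_j\langle A_{ij},\partial_jP(Y)\rangle$$
for all $i$ and all polynomials $P$. Here the $\partial_j$ are the free difference quotients. In this subsection, $S$ denotes a tuple of $r$ free standard semicircular variables.

\begin{theorem}[Section 2.5 of \cite{C}]\label{thWS}
For every free Stein kernel $(A_{ij})$ of $Y$,
$$W_2(Y,S)^2\leq\sum_{i,j}\|A_{ij}-\delta_{ij}1\otimes1\|^2.$$
\end{theorem}

We will apply it to Wigner integrals of different orders. The kernel constructed in~\cite{C} is not close to the identity in that case: for the pair formed by $S_0$ and~\eqref{example}, one of its off-diagonal entries has norm one. We use instead a kernel built from the free cumulants.

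\begin{lemma}\label{lemmaCumulant}
Let $m\geq3$, and let $f_1,\ldots,f_m$ be kernels of norm one and of orders $w_u\in\{1,\ldots,n\}$. Set $\rho=\max_u\rho(f_u)$ and $\theta=2^n\rho^{1/(2n(n+1))}$. Then
$$|\kappa_m(I_{w_1}(f_1),\ldots,I_{w_m}(f_m))|\leq\theta^m.$$
\end{lemma}

\begin{proof}
There are at most $2^{nm}$ non-crossing pairings to consider. Fix one which is admissible and has a connected graph. Call a vertex \emph{inner} if it has at least two neighbours. The degrees are at most $n$, and since $m\geq 3$, every other vertex is adjacent to an inner one. So there are at least $m/(n+1)$ inner vertices.

For an inner vertex $u$, let $v(u)$ be the neighbour which receives the first variable of $f_u$. As the pairing is non-crossing and admissible, the variables of $f_u$ paired with $f_{v(u)}$ form an interval. This interval contains the first variable, and it does not contain all of them. Performing these contractions therefore merges $f_u$ and $f_{v(u)}$ into a kernel of norm at most $\rho(f_u)\|f_{v(u)}\|\leq\rho$.

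Choose an inner vertex $u$, discard the at most $2n$ vertices adjacent to $u$ or $v(u)$, and repeat with a remaining inner vertex. This produces at least $m/(2n(n+1))$ disjoint pairs $\{u,v(u)\}$. After merging each of them, we are left with an admissible pairing of the new kernels. Since $\rho\leq1$, Proposition~\ref{propKNPS} bounds the integral by $\rho^{m/(2n(n+1))}$.
\end{proof}

\begin{prop}\label{propW}
Let $Z_j=I_{w_j}(f_j)$, $1\leq j\leq r$, be self-adjoint and orthonormal, with $1\leq w_j\leq n$. Then
$$W_2(Z,S)\leq3r\,2^n\max_j\rho(f_j)^{1/(2n(n+1))}.$$
\end{prop}

\begin{proof}
Write the right-hand side as $3r\theta$. If $\theta=0$, all the orders are one and $Z$ has the law of $S$. If $2r\theta^2>1$, taking $S$ free from $Z$ gives $W_2(Z,S)\leq\sqrt{2r}\leq2r\theta$. So we can assume that $\eta:=\sqrt{2r}\,\theta$ belongs to $(0,1]$.

Enlarge $H$ by real orthonormal vectors $h_1,\ldots,h_r$ orthogonal to it, and set
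$$Y_j=\sqrt{1-\eta^2}\,Z_j+\eta I_1(h_j).$$
Then $\|Y-Z\|_2\leq\sqrt{2r}\,\eta=2r\theta$. The $Y_j$ are centred and orthonormal. By freeness and Lemma~\ref{lemmaCumulant}, their cumulants of order $m\geq3$ are bounded by $\theta^m$.

For a polynomial $P$, let $\Delta_jP$ be the polynomial obtained by evaluating the left leg of $\partial_jP$ at $Y$ and taking its trace. Sorting the non-crossing partitions according to the block of the first element, we get
$$\tau(Y_iP(Y))=\sum_{m\geq1}\sum_{j_1,\ldots,j_m}\kappa_{m+1}(Y_i,Y_{j_1},\ldots,Y_{j_m})\,\tau\big((\Delta_{j_m}\cdots\Delta_{j_1}P)(Y)\big).$$
The free Malliavin derivative in the direction $h_j$ is a derivation, so it sends $P(Y)$ to $\eta\,\partial_jP(Y)$. Composed with $\tau\otimes\id$, it acts on the Fock space as the left annihilation operator of $h_j$, by \cite[Proposition 5.3.9]{BS}. This annihilation operator thus sends $P(Y)$ to $\eta(\Delta_jP)(Y)$. It follows that
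$$\tau\big((\Delta_{j_m}\cdots\Delta_{j_1}P)(Y)\big)=\eta^{1-m}\big\langle1\otimes I_{m-1}(h_{j_2}\otimes\cdots\otimes h_{j_m}),\partial_{j_1}P(Y)\big\rangle.$$
Consequently, $A_{ij}=\delta_{ij}1\otimes1+1\otimes\zeta_{ij}$ is a free Stein kernel of $Y$, where
$$\zeta_{ij}=\sum_{m\geq2}\eta^{1-m}\sum_{j_2,\ldots,j_m}\overline{\kappa_{m+1}(Y_i,Y_j,Y_{j_2},\ldots,Y_{j_m})}\ I_{m-1}(h_{j_2}\otimes\cdots\otimes h_{j_m}).$$
This series is orthogonal, and $\|\zeta_{ij}\|_2^2\leq\theta^4\sum_{l\geq1}(r\theta^2/\eta^2)^l=\theta^4$. Theorem~\ref{thWS} gives $W_2(Y,S)\leq r\theta^2\leq r\theta$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{The ultrapower of the Wigner chaos}\label{secUltra}
In the ultrapower of $\Gamma(H)$, set
$$E_n=\{(I_n(f_k))_k:\ f_k\in H^{\otimes n},\ \sup_k\|f_k\|<\infty\}.$$
These sequences are bounded in operator norm by Proposition~\ref{propBS}. The space $E_n$ is the Hilbert space ultrapower of $H^{\otimes n}$, so it is complete for $\|\cdot\|_2$. Let $\cN$ be the von Neumann algebra generated by all the $E_n$.

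\begin{prop}\label{propUltra}
The $E_n$ form a Wick grading of $\cN$. An element $(I_n(f_k))_k$ is irreducible if and only if $\lim_\omega\rho(f_k)=0$. Moreover $K=K_g$, so that $\cN=\Gamma(K)$ is generated by a semicircular field.
\end{prop}

\begin{proof}
The product formula gives (W1) and $L^2(\cN)=\bigoplus_nE_n$. If $g$ has order $q$, then
$$f\con{j}(g\otimes h)=\begin{cases}(f\con{j}g)\otimes h&\text{if }j<q,\\ (f\con{q}g)\con{j-q}h&\text{if }j\geq q.\end{cases}$$
Summing over $j$ gives (W2). The description of the irreducible elements follows by choosing, for each $k$, almost optimal vectors $u$ and $v$ in the definition of $\rho(f_k)$.

Finally, let $f$ and $g$ have orders $p$ and $q$. The norm of $f\con{j}g$ is at most $\rho(f)\|g\|$ if $0<j<p$, and at most $\|f\|\rho(g)$ if $0<j<q$. In the product of two irreducible elements $x$ and $y$, only the terms $j=0$ and $j=p=q$ can therefore survive. So $xy=x\odot y+\tau(xy)$, and Theorem~\ref{thStructure} applies.
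\end{proof}

Let $(F_k)$ be a sequence of self-adjoint $d$-tuples in $L^2(\Gamma(H))$. We say that it has \emph{uniform chaos tails} if it is bounded in $L^2$ and
$$\lim_{n\to\infty}\sup_k\dist(F_k,\cP_n)=0.$$
For each $n$, the components of the $F_k$ in $\cH_n$ define a tuple in $E_n$. We denote by $F_\omega\in L^2(\cN)^d$ the sum of these tuples over $n$.

\begin{prop}\label{propCompact}
If $(F_k)$ has uniform chaos tails, then $\lim_\omega W_2(F_k,F_\omega)=0$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$. By Proposition~\ref{propUltra}, there are orthonormal self-adjoint elements $Z_1,\ldots,Z_r$ of $\bigcup_wK_w$ and a tuple $Q$ of self-adjoint polynomials such that $\|F_\omega-Q(Z)\|_2<\varepsilon$. The $Z_j$ are free standard semicircular variables.

Represent $Z$ by tuples $Z^{(k)}$ of self-adjoint Wigner integrals of the corresponding orders. By the Gram-Schmidt procedure within each order, we can take each $Z^{(k)}$ orthonormal. The $Z_j$ being irreducible, Proposition~\ref{propW} gives $\lim_\omega W_2(Z^{(k)},Z)=0$.

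All these tuples are uniformly bounded in operator norm, and $Q$ is Lipschitz for $\|\cdot\|_2$ on operator norm balls. Hence $\lim_\omega W_2(Q(Z^{(k)}),Q(Z))=0$. The uniformity of the tails gives
$$\lim_\omega\|F_k-Q(Z^{(k)})\|_2=\|F_\omega-Q(Z)\|_2<\varepsilon.$$
By the triangle inequality, $\lim_\omega W_2(F_k,F_\omega)\leq2\varepsilon$.
\end{proof}

\subsection{The limit laws of the Wigner chaos}
The free Malliavin derivative satisfies $\|\nabla I_n(f)\|^2=n\|f\|^2$. For a general $F$, we thus have $\|\nabla F\|^2=\sum_{n\geq0}\dist(F,\cP_n)^2$.

\begin{theorem}\label{thWigner}
Let $d\geq1$. All the tuples below are self-adjoint $d$-tuples in $L^2(\Gamma(H))$.
\begin{enumerate}
\item If a sequence of tuples in $\cP_n$ converges in law, then it converges in $W_2$ to a tuple in $\cP_n$.
\item For $n_1,\ldots,n_d\geq1$, the limits in law of tuples in $\cH_{n_1}\times\cdots\times\cH_{n_d}$ are exactly the laws of tuples in $\cW_{n_1}\times\cdots\times\cW_{n_d}$.
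\item The laws of the tuples such that $\|F\|_2^2+\|\nabla F\|^2\leq1$ form a compact set for $W_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(F_k)$ have uniform chaos tails. There are separable closed self-adjoint subspaces $K'_w\subset K_w$ such that the coordinates of $F_\omega$ belong to $\cF(K')$, where $K'=\bigoplus_wK'_w$. Choose isometries $K'_w\to H_w$ which respect the involutions. They induce an embedding $\Gamma(K')\to\Gamma(H)$. By~\eqref{decomposition}, it sends $E_n\cap\cF(K')$ into $\cW_n\subset\cP_n$ for all $n\geq 1$.

Let $G$ be the image of $F_\omega$. By Proposition~\ref{propCompact}, a subsequence of $(F_k)$ converges to $G$ in $W_2$. Moreover,
\begin{equation}\label{tails}
\|G\|_2\leq\lim_\omega\|F_k\|_2\qquad\text{and}\qquad\dist(G,\cP_n)\leq\lim_\omega\dist(F_k,\cP_n)\quad(n\geq0).
\end{equation}

(1) On $\cP_n$, Proposition~\ref{propBS} gives $\|x\|\leq(n+1)^{3/2}\|x\|_2$. So the distribution of a self-adjoint $x\in\cP_n$ gives a mass at least $\frac34(n+1)^{-3}$ to $\{|t|\geq\|x\|_2/2\}$. A sequence in $\cP_n$ which converges in law is therefore bounded in $L^2$, and it has uniform chaos tails. By~\eqref{tails}, each subsequence has a further subsequence which converges in $W_2$ to a tuple in $\cP_n$. All these limits have the same law, so the whole sequence converges.

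(2) If the $j$-th coordinate of each $F_k$ is in $\cH_{n_j}$, that of $F_\omega$ is in $E_{n_j}$, and that of $G$ is in $\cW_{n_j}$.

Conversely, let $(e_{i,j})_{i,j\geq1}$ be a real orthonormal family of $H$. The kernels $k^{-1/2}\sum_{i\leq k}e_{i,j}^{\otimes w}$ satisfy $\rho\leq k^{-1/2}$. As $j$ varies, they define an infinite orthonormal family of self-adjoint elements of $K_w$. We can thus embed each $H_w$ into $K_w$, and the resulting embedding $\Gamma(H)\to\cN$ sends $\cW_n$ into $E_n$. A tuple in $\prod_jE_{n_j}$ is represented by a sequence in $\prod_j\cH_{n_j}$, and it is the limit in law of a subsequence.

(3) These tuples satisfy $\dist(F,\cP_n)^2\leq1/(n+1)$, so any sequence of them has uniform chaos tails. Summing the squares in~\eqref{tails} gives $\|G\|_2^2+\|\nabla G\|^2\leq1$.
\end{proof}

In particular, finitely many moments control the Wasserstein distance up to any given precision, uniformly in the target.

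\begin{corollary}
For all $n,d\geq1$ and $\varepsilon>0$, there exist $m\geq1$ and $\delta>0$ with the following property. Let $F$ and $G$ be self-adjoint $d$-tuples in $\cP_n$ with $\|F\|_2,\|G\|_2\leq1$. If their mixed moments of order at most $m$ differ by at most $\delta$, then $W_2(F,G)\leq\varepsilon$.
\end{corollary}

\begin{proof}
Otherwise, take counterexamples $F_k,G_k$ for $m=k$ and $\delta=1/k$. They are uniformly bounded, so along a subsequence they converge in law to the same limit. By Theorem~\ref{thWigner}, $W_2(F_k,G_k)$ tends to zero along this subsequence, which is a contradiction.
\end{proof}

\section{Limit theorems for polynomials in free variables}\label{secPoly}
\subsection{Identically distributed variables}
Let $X$ be a non-constant bounded self-adjoint variable. Let $X_1,X_2,\ldots$ be copies of $X$ and let $S_1,S_2,\ldots$ be standard semicircular variables, all of them free.

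\begin{theorem}\label{thiid}
Let $(F_k)$ be an $L^2$-bounded sequence of $d$-tuples of self-adjoint polynomials of degree at most $n$ in the $X_i$. If it converges in law, then it converges in $W_2$. The possible limits are exactly the laws of the self-adjoint $d$-tuples in the $L^2$-closure of the polynomials of degree at most $n$ in the $X_i$ and the $S_i$.
\end{theorem}

\begin{proof}
Each such law is a limit: replace the $S_i$ by normalized sums of new copies of $X$, and use the free central limit theorem and a diagonal argument. We prove the other assertions with the notation of Section~\ref{secUltra}.

Fix a real orthonormal basis $(e_i)$ of $H$, and realize $X_i$ as $\varphi(I_1(e_i))$ for a bounded Borel function $\varphi$. Let $p_a$, $a\geq1$, be the orthonormal polynomials of $X$, as far as they exist, and write
$$p_a(X_i)=\sum_{b\geq1}\alpha_{a,b}I_b(e_i^{\otimes b}).$$
A string $i=(i_1,\ldots,i_m)$ is \emph{reduced} if $i_s\neq i_{s+1}$ for all $s$. For $c\in H^{\otimes m}=\ell^2(\mathbb{N}^m)$ and multi-indices $a,b$ with positive entries, set
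$$c^{[b]}=\sum_{i\text{ reduced}}c(i)\,e_{i_1}^{\otimes b_1}\otimes\cdots\otimes e_{i_m}^{\otimes b_m}$$
and
$$T_a(c)=\sum_{i\text{ reduced}}c(i)\,p_{a_1}(X_{i_1})\cdots p_{a_m}(X_{i_m})=\sum_b\alpha_{a_1,b_1}\cdots\alpha_{a_m,b_m}I_{|b|}(c^{[b]}).$$
Each coordinate of $F_k$ is the orthogonal sum of a constant and of terms $T_a(c_k)$ with $|a|\leq n$ and $\|c_k\|\leq\|F_k\|_2$. The series over $b$ is orthogonal and $\|c^{[b]}\|\leq\|c\|$. So $(F_k)$ has uniform chaos tails, and Proposition~\ref{propCompact}, applied to every subsequence, gives the convergence in $W_2$ to the law of $F_\omega$.

The maps $c\mapsto c^{[b]}$ and $T_a$ induce linear contractions from $E_m$ to $E_{|b|}$ and to $L^2(\cN)$. A sequence of indices $\iota=(i_k)$, taken modulo $\omega$, defines $e_\iota=(I_1(e_{i_k}))_k\in K_1$. These elements are orthonormal. Let $K''$ be their orthogonal complement in $K$. The variables $X_\iota=\varphi(e_\iota)$ are free copies of $X$, and they are free from the semicircular field over $K''$. It remains to show that, for $c\in E_m$, the element $T_a(c)$ is a limit of polynomials of degree at most $|a|$ in the $X_\iota$ and this field.

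By~\eqref{decomposition}, we can assume that $c=c_1\otimes\cdots\otimes c_t$, where each factor is either some $e_\iota$ or an element of some $K_l\cap K''$. We call the latter factors \emph{diffuse}. For a diffuse factor $x=(x_k)$ of order $l$, set $\sigma_k=\rho(x_k)$ if $l\geq2$ and $\sigma_k=\sup_i|x_k(i)|$ if $l=1$. Then $\lim_\omega\sigma_k=0$, and we have the following two properties.
\begin{itemize}
\item[(i)] Fixing the first or the last index of $x_k$ leaves a kernel of norm at most $\sigma_k$.
\item[(ii)] For every $b$, we have $\rho(x_k^{[b]})\leq2\sigma_k$, and hence $x^{[b]}\in K''$.
\end{itemize}
The first one is immediate. For the second one, restricting $x_k$ to the reduced strings compresses each flattening and removes its block diagonal, which at most doubles its norm. A flattening of $x_k^{[b]}$ between two runs $e_i^{\otimes b_s}$ is a flattening of this restriction. A flattening inside a run is block diagonal, and each block is a submatrix of a flattening of the restriction, or a single entry if $l=1$.

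If two adjacent factors of $c$ are equal to the same $e_\iota$, then $T_a(c)=0$. Otherwise, by (i), the strings with equal indices at the junction of two factors carry no mass in the limit. Splitting $b$ into $b^1,\ldots,b^t$ according to the factors, we get
$$c^{[b]}=c_1^{[b^1]}\otimes\cdots\otimes c_t^{[b^t]}.$$
By (ii) and the product formula in $\Gamma(K)$, this is an alternating product of free centred variables. They are the $e_\iota^{\otimes b_s}$, and one Wigner integral over $K''$ for each maximal run of diffuse factors, whose order is the number of factors in the run. Such products are $L^2$-continuous in each variable, so we can sum over $b$. This replaces each $e_\iota^{\otimes b_s}$ by $p_{a_s}(X_\iota)$, and each diffuse factor by an element of $K''$. The result has degree at most $|a|$.
\end{proof}

\subsection{Free products}
Let $M$ be generated by a free family $(A_i)_{i\geq1}$, and let $M^{\mathrm{alg}}$ be the algebra spanned by the products of elements of the $A_i$. A \emph{reduced word} of length $n$ is a product of $n$ centred elements of the $A_i$, consecutive letters being taken in different algebras. Let $\pi_n$ be the orthogonal projection onto the closed span of these words. The $\pi_n$ are mutually orthogonal, and $F$ has degree at most $n$ if and only if $F=\sum_{j\leq n}\pi_jF$.

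Let $\epsilon_i$ be the conditional expectation onto the algebra generated by the $A_j$, $j\neq i$. It kills the reduced words which have a letter in $A_i$ and fixes the others, so it commutes with $\pi_n$.

\begin{theorem}[Section 3 of \cite{RX}]\label{thRX}
For $n\geq1$ and $x\in M^{\mathrm{alg}}$, we have $\|\pi_nx\|\leq4n\|x\|$.
\end{theorem}

By Kaplansky's density theorem, the same bound holds on $M$. We define $\odot$ from the $\pi_n$ as in Section~\ref{secWick}. It concatenates two reduced words if the result is reduced, and gives zero otherwise. The next lemma shows that the influences control the defect in (W2).

\begin{lemma}\label{lemmaDefect}
Let $x,y,w$ be linear combinations of reduced words of lengths $p,q,r\geq1$ respectively, and set $x'=\pi_{p-q}(xy)$. Then
$$\|x(y\odot w)-(xy-x')\odot w-x'w\|_1\leq\|x\|_2\,\|w\|_2\,\sup_i\Inf_i(y)^{1/2}.$$
\end{lemma}

\begin{proof}
Write $y=\sum_iy_i$, where the words of $y_i$ end in $A_i$, and $w=\sum_jw_j$, where the words of $w_j$ begin in $A_j$. Set $x'_i=\pi_{p-q}(xy_i)$.

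We reduce $xy_i$ from the middle, by repeatedly writing a product $ab$ of two letters of the same algebra as $(ab-\tau(ab))+\tau(ab)$. The terms in which all the letters of $y_i$ have been replaced by traces add up to $x'_i$. All the other terms are reduced words of length greater than $p-q$ which end in $A_i$. Therefore
$$x(y_i\odot w_j)=(xy_i-x'_i)\odot w_j+x'_iw_j\qquad(i\neq j),$$
while $y_i\odot w_i=0$ and $(xy_i-x'_i)\odot w_i=0$. The quantity to be estimated is thus
$$\Big\|\sum_ix'_iw_i\Big\|_1\leq s\,\|w\|_2,\qquad\text{where }s^2=\sum_i\|x'_i\|_2^2.$$
If $p<q$, then $s=0$. Otherwise, we use that the $y_i^*$ are orthogonal and that $\odot$ is a contraction on the Hilbert space tensor product:
$$s^2=\sum_i\langle x'_i,xy_i\rangle=\Big\langle\sum_ix'_i\odot y_i^*,x\Big\rangle\leq s\,\sup_i\|y_i\|_2\,\|x\|_2.$$
We conclude because $\|y_i\|_2^2\leq\Inf_i(y)$.
\end{proof}

\subsection{Infinitesimal arrays}

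\begin{theorem}\label{thLevy}
Let $n,d\geq1$. For each $k$, let $F_k$ be a self-adjoint $d$-tuple of degree at most $n$ in a free family $(A_{k,i})_{i\geq1}$. Assume that
$$\sup_k\|F_k\|_2<\infty\qquad\text{and}\qquad\lim_{k\to\infty}\sup_i\Inf_i(F_k)=0.$$
Then a subsequence of $(F_k)$ converges in law to a tuple in a free L\'evy chaos of order $n$. Conversely, for every self-adjoint $d$-tuple $G$ in a free L\'evy chaos of order $n$, there is such a sequence in which each $F_k$ has the law of $G$.
\end{theorem}

\begin{proof}
\emph{Step 1: the Wick grading.} Let $M_k$ be generated by the $A_{k,i}$, and set $\cM=\prod_\omega M_k$. By Theorem~\ref{thRX}, the $\pi_j$ act on $\cM$ coordinatewise. They extend to mutually orthogonal projections of $L^2(\cM)$. Set
$$\cD=\Big\{(x_k)_k\in\cM:\ \lim_\omega\sup_i\|x_k-\epsilon_ix_k\|_2=0\Big\}.$$
This self-adjoint subspace of $\cM$ is closed for $\|\cdot\|_2$. It is stable under products, since $\|xy-\epsilon_i(xy)\|_2\leq\|xy-\epsilon_i(x)\epsilon_i(y)\|_2$. Hence $\cD$ is a von Neumann subalgebra, and it is stable under each $\pi_j$.

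The spaces $\cA_j=\pi_j(\cD)$ satisfy $\cA_0=\mathbb{C}1$ and $\cA_p\cA_q\subset\cA_0+\cdots+\cA_{p+q}$. Let $\cN\subset\cD$ be the von Neumann algebra which they generate, and let $E_j=\pi_j(L^2(\cD))$ be the closure of $\cA_j$. Then $L^2(\cN)=\bigoplus_jE_j$ and $E_j\cap\cN=\cA_j$, so (W1) holds.

By Kaplansky's theorem and Theorem~\ref{thRX}, each element of $\cA_j$ is represented by a bounded sequence of linear combinations of reduced words of length $j$. Lemma~\ref{lemmaDefect} then shows that the two sides of (W2) differ by an element of $\cM$ of zero $L^1$-norm. So $(E_j)$ is a Wick grading of $\cN$.

\emph{Step 2: the limit variable.} We treat one coordinate at a time, and we assume that $\|F_k\|_2\leq1$. The formula $\tau(Fx)=\lim_\omega\tau(F_kx_k)$, for $x=(x_k)_k\in\cM$, defines a self-adjoint element $F$ of $L^2(\cM)$. By duality, $F=\sum_{j\leq n}\pi_jF$.

For $R>0$, set $F_{k,R}=F_k1_{[-R,R]}(F_k)$ and $F_R=(F_{k,R})_k\in\cM$. We have $\|F_k-F_{k,R}\|_1\leq1/R$, and hence $\|F-F_R\|_1\leq1/R$. The resolvent of $F_R$ is computed coordinatewise. Letting $R\to\infty$ in~\eqref{resolvent} with $p=1$, we obtain
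$$(F-z)^{-1}=\big((F_k-z)^{-1}\big)_k\qquad(z\notin\mathbb{R}).$$
By the Stone-Weierstrass theorem, $\varphi(F)=(\varphi(F_k))_k$ for all $\varphi\in C_0(\mathbb{R})$.

The resolvent of $\epsilon_iF_k$ is fixed by $\epsilon_i$. So \eqref{resolvent} with $p=2$ gives
$$\Inf_i\big((F_k-z)^{-1}\big)\leq|\mathrm{Im}\,z|^{-4}\,\Inf_i(F_k).$$
Thus the resolvents of $F$ belong to $\cD$. It follows that $F\in L^2(\cD)$, and then that $F\in E_0\oplus\cdots\oplus E_n$.

Doing this for the $d$ coordinates, we get a tuple whose law is the limit along $\omega$ of the laws of the $F_k$, and therefore the limit of a subsequence. By Theorem~\ref{thStructure}, this tuple lies in a free L\'evy chaos of order $n$.

\emph{Step 3: the converse.} Let $G$ be a tuple in $\bigoplus_{m\leq n}K^{\otimes m}$, for a L\'evy space $K$. Divide the inner product of $K_g$ and the trace of $N$ by $k$, and let $L$ be the direct sum of $k$ copies of the resulting L\'evy space. The diagonal map $K\to L$ is an isometry which respects the involution and the product. Let $F_k$ be the image of $G$ under the induced embedding $\Gamma(K)\to\Gamma(L)$.

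Let $A_{k,i}$ be generated by the field over the $i$-th copy, with $A_{k,i}=\mathbb{C}$ for $i>k$. These algebras are free, since their mixed cumulants vanish. By~\eqref{field}, a tensor whose $m$ factors lie in the copies $i_1,\ldots,i_m$ is the reduced word formed by its maximal runs with a constant index. So $F_k$ has degree at most $n$.

Finally, the image of $f\in K^{\otimes m}$ splits into $k^m$ orthogonal components of equal norm, indexed by the strings $(i_1,\ldots,i_m)$. A proportion at most $m/k$ of these strings contains a given index. Hence $\Inf_i(F_k)\leq n\|G\|_2^2/k$ for all $i$.
\end{proof}

\end{document}
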